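# On the distribution of the Chern–Simons invariants of alternating knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** The complement of a hyperbolic knot has a Chern–Simons invariant, which is a point of the circle $\mathbb R/\pi^2\mathbb Z$. Meyerhoff proved that the Chern–Simons invariants of hyperbolic 3-manifolds are dense. We show that those of knot complements in $S^3$ are already dense, and we determine their distribution for alternating knots: the invariants of the prime alternating knots with $N$ crossings become equidistributed as $N\to\infty$. The proof combines an estimate for the effect of a full twist, uniform in the knot, with a pattern theorem for alternating knots counted up to isotopy.

## 1. Introduction

Let $M$ be an oriented complete hyperbolic 3-manifold of finite volume. Its volume and its Chern–Simons invariant form the *complex volume*
$$\mathcal V(M)=\mathrm{Vol}(M)+i\,\mathrm{CS}(M)\in\mathbb C/i\pi^2\mathbb Z .$$
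For manifolds with cusps, $\mathrm{CS}$ was defined by Meyerhoff [15]; see also [16, 17, 22]. If $M$ is the complement of a knot $K\subset S^3$, we write $\mathcal V(K)$ and $\mathrm{CS}(K)$.

The two parts of $\mathcal V$ behave very differently. The volumes form a well-ordered set, by the theorem of Jørgensen and Thurston, whereas the Chern–Simons invariants are dense in the circle [15]. The latter result concerns all hyperbolic 3-manifolds. It does not say which values occur for knots, or how often they occur.

**Definition 1.1.** We denote by $\mathcal A_N$ the set of isotopy classes of unoriented prime alternating knots with crossing number $N$. A chiral knot and its mirror image are different elements.

By Menasco's theorem [13], at most two knots in $\mathcal A_N$ are not hyperbolic. We give them the value $\mathrm{CS}=0$.

**Question 1.2.** Are the Chern–Simons invariants of hyperbolic knots dense in $\mathbb R/\pi^2\mathbb Z$? How are they distributed on $\mathcal A_N$ for large $N$?

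We know of no earlier answer to either part. The following theorem answers both. It is deduced from Theorems 1.4 and 1.5 below.

**Theorem 1.3.** *For every arc $I\subset\mathbb R/\pi^2\mathbb Z$,*
$$\lim_{N\to\infty}\frac{\#\{K\in\mathcal A_N:\ \mathrm{CS}(K)\in I\}}{\#\mathcal A_N}=\frac{\mathrm{length}(I)}{\pi^2}.$$
*In particular, the Chern–Simons invariants of hyperbolic knots in $S^3$ are dense.*

Since $\mathrm{CS}$ changes sign under reflection, it follows that $\mathrm{CS}$ distinguishes almost every prime alternating knot from its mirror image.

### 1.1. Main results

Twisting a fixed knot along a fixed unknot changes the complex volume according to the asymptotic formula of Neumann–Zagier [17] and Yoshida [22]. The error term in that formula depends on the knot. We need one that does not, and we obtain it from the work of Hodgson and Kerckhoff [8].

**Theorem 1.4.** *Let $K_0$ be a non-hyperbolic knot and $U$ an unknot such that $K_0\cup U$ is a hyperbolic link. Let $K_j$ be obtained from $K_0$ by $j$ full twists of a given handedness along $U$. For $j$ larger than a universal constant, $K_j$ is hyperbolic and*
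$$\mathcal V(K_{j+1})-\mathcal V(K_j)=\kappa\,\frac{i\pi^2}{j^2}+O(j^{-3}).$$
*The sign $\kappa=\pm1$ depends only on the handedness, and the implied constant is universal.*

Theorem 1.4 applies to any prime alternating diagram that contains the pretzel tangle $\frac1{2j}+\frac13$ at a vertex of a Conway polyhedron, because undoing the $2j$ crossings leaves a trefoil summand. We call such a tangle a *$j$-site* (see Definition 3.4). The number of $j$-sites is a knot invariant, and it is usually large.

**Theorem 1.5.** *For every $j\ge1$ there is $c>0$ such that the proportion of knots in $\mathcal A_N$ with fewer than $cN$ $j$-sites tends to zero exponentially.*

Statements of this kind are called pattern theorems. The counting method goes back to Kesten [9]. It was applied to maps by Bender, Gao and Richmond [3], and to knot diagrams by Chapman [4]. Sundberg and Thistlethwaite [19] determined the growth rate of prime alternating links, with any number of components. Here we must keep a single component and also count up to flypes.

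Theorem 1.3 is proved by moving a full twist from one site to another. This keeps the crossing number fixed and almost preserves the counting measure on $\mathcal A_N$, while it rotates $\mathrm{CS}$ by a small and almost constant angle.

### 1.2. Organization of the paper

Section 2 treats the complex volume under Dehn filling and proves Theorem 1.4. Section 3 describes flypes through the decomposition tree of a Tait graph and proves Theorem 1.5. Section 4 contains the proof of Theorem 1.3, followed by an explicit dense family of knots.

## 2. The complex volume under Dehn filling

### 2.1. Cone deformations

Fix one cusp of a finite-volume hyperbolic 3-manifold $M$. We regard the elements of its peripheral group as translations of $\mathbb C$. Let $a$ be a primitive element, and let $M(a)$ be the Dehn filling along $a$. Complete $a$ to a basis $a,b$ such that
$$z_0=ib/a$$
has positive real part. Then $\mathrm{Re}\,z_0=L^{-2}$, where $L$ is the *normalized length* of $a$, namely its length on a cusp torus scaled to have area one.

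Consider a hyperbolic cone structure on $M(a)$ with cone angle $\alpha$ along the core of the filling. The element $a$ has complex length $i\alpha$. We denote the complex length of $b$ by $\mathcal L(\alpha)$ and its real part by $\ell(\alpha)$.

**Theorem 2.1** (Hodgson–Kerckhoff). *There are universal constants $L_0$ and $C_0$ with the following property. If $L\ge L_0$, the complete structure on $M$ deforms through cone structures with $0<\alpha\le2\pi$ to the complete hyperbolic structure on $M(a)$. The other cusps stay complete. Along the deformation, $\mathcal L(\alpha)/\alpha\to z_0$ as $\alpha\to0$, and*
$$\Big|\frac{d\mathcal L}{d\alpha}-\frac{\mathcal L}{\alpha}\Big|\le C_0\,\ell^2. \tag{1}$$

This is contained in [8, §§2, 4, 5]. The estimate for the imaginary part is written out by Magid [12], and additional cusps are treated in [7, 12]. To compare (1) with these sources, note that in the notation of [8],
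$$\frac{d\mathcal L}{d\alpha}=\frac{\mathcal L}\alpha+4\alpha(x+iy)\,\ell .$$
Positivity of the boundary term confines $x+iy$ to a disk on which $|4\alpha^2(x+iy)|\le1/\sinh^2R$, where $R$ is the radius of the maximal tube about the core. This radius stays above a universal positive constant, and the lower bound for the area of the tube gives $1/\sinh^2R=O(\alpha\ell)$.

We also use the complex form of Schläfli's formula along this deformation:
$$\mathcal V(M(a))-\mathcal V(M)=-\frac12\int_0^{2\pi}\mathcal L(\alpha)\,d\alpha\pmod{i\pi^2}. \tag{2}$$
After an integration by parts, this is the formula of [17, 22] in the basis $a,b$. For its validity along an entire path of representations, see [10] and [16, §14]. Replacing $b$ by $b+a$ changes the right-hand side by a multiple of $i\pi^2$. The sign convention for $\mathrm{CS}$ plays no role below.

**Proposition 2.2.** *If $L$ is larger than a universal constant, then*
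$$\mathcal V(M(a))=\mathcal V(M)-\pi^2z_0+O(L^{-4}),$$
*with a universal implied constant.*

*Proof.* Put $z(\alpha)=\mathcal L(\alpha)/\alpha$. Then (1) reads
$$|z'|\le C_0\,\alpha\,(\mathrm{Re}\,z)^2. \tag{3}$$
Hence the derivative of $1/\mathrm{Re}\,z$ is at most $C_0\alpha$ in absolute value, and $|1/\mathrm{Re}\,z-L^2|\le2\pi^2C_0$. For large $L$ this gives $\mathrm{Re}\,z\le2L^{-2}$. Substituting into (3), we obtain $|z-z_0|\le8\pi^2C_0L^{-4}$. Now put $\mathcal L=\alpha z$ in (2). $\square$

### 2.2. Proof of Theorem 1.4

Let $M$ be the complement of $K_0\cup U$. Orient the meridian $\mu$ and the longitude $\lambda$ of $U$ so that $M(\mu+j\lambda)$ is the complement of $K_j$. Put $\tau=\mu/\lambda\in\mathbb C$. The sign $\kappa$ of $\mathrm{Im}\,\tau$ is determined by the handedness of the twists.

The filling $M(\mu)$ is not hyperbolic. By the 6-theorem of Agol and Lackenby [2, 11] and geometrization, $\mu$ has length at most $6$ on the maximal horospherical torus of the cusp of $U$. Every non-trivial translation has length at least $1$ on that torus. Therefore
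$$|\tau|\le6 .$$

For $a=\mu+j\lambda$ we may take $b=\kappa\lambda$. For $j>6$ we then have
$$z_0=\frac{i\kappa}{\tau+j},\qquad L^2=\frac{|\tau+j|^2}{|\mathrm{Im}\,\tau|}\ge\frac{(j-6)^2}{6}.$$
By Theorem 2.1 and Proposition 2.2, the knot $K_j$ is hyperbolic for large $j$, and
$$\mathcal V(K_j)=\mathcal V(M)-\frac{i\kappa\pi^2}{\tau+j}+O(j^{-4}).$$
We subtract this from the same formula for $j+1$. Since $|\tau|\le6$, we have
$$\frac1{(\tau+j)(\tau+j+1)}=\frac1{j^2}+O(j^{-3})$$
with a universal constant, and the theorem follows. $\square$

## 3. A pattern theorem for alternating knots

### 3.1. Tait graphs and flypes

By a *block* we mean a connected graph in $S^2$ with at least three edges, no loop and no cut vertex. Multiple edges are allowed. A block with only two vertices is a *bond*.

Placing a crossing of a fixed handedness on each edge of a block $G$ gives a reduced prime alternating diagram of a link $K(G)$. Reflecting $G$ turns this diagram over and does not change the link. The link is a knot exactly when its determinant, which is the number $t(G)$ of spanning trees, is odd. In that case we call $G$ a *knot graph*. The knots $K(G)$, where $G$ ranges over the knot graphs with $N$ edges, are exactly the elements of $\mathcal A_N$. They are hyperbolic unless $G$ is a cycle or a bond [13, 20].

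Suppose that $G$ consists of an edge $x$ and two non-empty subgraphs $E_1,E_2$, each lying in a disk and meeting the rest of $G$ in two vertices. Suppose also that these three parts are joined either cyclically in series, or in parallel. The corresponding *flype* turns $E_1$ over and moves $x$ to its other side. It preserves the cycle matroid, and it is realized by an isotopy of $S^3$ that moves the tangles $E_1$ and $E_2$ rigidly.

An *equivalence* of blocks is a composition of flypes and homeomorphisms of $S^2$. The flyping theorem of Menasco and Thistlethwaite [14] says that two knot graphs give the same knot if and only if they are equivalent.

Every block $G$ has a canonical *decomposition tree* ([5], [18, §8.3]). Its nodes are cycles, bonds and simple 3-connected graphs, and neither two cycles nor two bonds are adjacent. The graph $G$ is recovered by taking 2-sums of adjacent nodes along *virtual edges*. The remaining edges of the nodes are called *real*, and they are the edges of $G$. The tree depends only on the cycle matroid, so equivalences preserve it.

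We use the following terms.

* A *branch* is a component of the tree with one tree edge removed. Its real edges form a subgraph that meets the rest of $G$ in two vertices. To *collapse* the branch is to replace this subgraph by a single edge.
* A *twist class* is either the set of all real edges of a cycle or bond node, when this set is non-empty, or a single real edge of a 3-connected node.
* The *center* of a flype is the node containing $x$.

In the situation of a flype, $G$ is obtained by 2-sums from a triangle or a triple edge containing $x$. Thus the center is a cycle or a bond, and each branch adjacent to it lies in $E_1$ or in $E_2$.

If the center is a leaf, or the only node, then one of $E_1,E_2$ consists of real edges of the center. The flype then agrees with a homeomorphism of $S^2$, up to a permutation of one twist class. Hence any equivalence can be replaced by a *reduced* one, which uses no such flype, without changing its effect on the tree or on the twist classes.

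**Proposition 3.1.** *Let $\varphi:G\to G'$ be an equivalence, and let $B_1,\dots,B_s$ be disjoint branches of $G$ which do not cover the tree. Then $\varphi$ induces an equivalence between the graphs obtained by collapsing the $B_i$ and the $\varphi(B_i)$. It takes the new edges to the corresponding new edges.*

*Proof.* It is enough to consider one flype. If its center lies in no $B_i$, then each $B_i$ lies in $E_1$ or in $E_2$, and the flype descends to the collapsed graph. If its center lies in $B_i$, then the branch complementary to $B_i$ is moved rigidly. In that case the two collapsed graphs differ by a homeomorphism of $S^2$. $\square$

**Proposition 3.2.** *The self-equivalences of a knot graph with $N$ edges induce at most $4N$ permutations of its twist classes.*

*Proof.* We may restrict to reduced equivalences, and we may assume that the graph is neither a cycle nor a bond. Call a real edge an *anchor* if it belongs to a leaf or to a 3-connected node. A flype in a reduced equivalence moves all anchor crossings rigidly. It therefore preserves, up to reversal, the cyclic order of the passages of the knot through these crossings. There are at most $2N$ such passages, so at most $4N$ permutations of the anchors occur.

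Every leaf contains an anchor, and an automorphism of a finite tree is determined by its action on the leaves. The permutation of the anchors thus determines that of the nodes, and hence that of the twist classes. $\square$

### 3.2. Grafting

Let $G$ and $H$ be knot graphs, with edges $x=uv$ of $G$ and $e=pq$ of $H$. Delete $x$ and $e$. Then join

* $u$ to $p$ by one edge, and $p$ to $v$ by a path of two edges;
* $u$ to $q$ by two parallel edges, and $q$ to $v$ by one edge.

The result is a block $G'$, drawn with the new part in a neighborhood of $x$. We say that $H$ has been *grafted* onto $x$.

The decomposition tree of $G'$ consists of the trees of $G$ and $H$ and two small leaves, all attached to a new 3-connected node. This node is the complete graph on $u,v,p,q$. Moreover,
$$|E(G')|=|E(G)|+|E(H)|+4,\qquad t(G')=9\,t(G)\,t(H). \tag{4}$$

To verify the second formula, consider the six added edges as a network with terminals $u,v$. It has $9$ spanning trees, and $9$ spanning two-component forests separating $u$ from $v$. Both numbers are still $9$ after $p$ and $q$ are identified. Once $H-e$ is inserted, both therefore become $9\,(t(H-e)+t(H/e))=9\,t(H)$. Hence
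$$t(G')=9\,t(H)\,\big(t(G/x)+t(G-x)\big)=9\,t(G)\,t(H).$$
In particular, $G'$ is a knot graph.

**Proposition 3.3.** *Let $a_N=\#\mathcal A_N$. The limit $\beta=\lim a_N^{1/N}$ exists, and $2\le\beta\le12$.*

*Proof.* There are at most $12^N$ connected plane graphs with $N$ edges [21], and the two-bridge knots have growth rate $2$ [6]. So only the existence of the limit needs proof.

Given knots in $\mathcal A_l$ and $\mathcal A_m$, choose graphs for them and graft one onto the other. This gives a knot in $\mathcal A_N$ with $N=l+m+4$. Each of the two original graphs is recovered by collapsing one of the at most $2N$ branches of the new graph. By Proposition 3.1 and the flyping theorem, each knot in $\mathcal A_N$ comes from at most $4N^2$ pairs. With $b_m=a_{m-4}$, we obtain
$$b_lb_m\le4(l+m)^2\,b_{l+m}\qquad(l,m\ge7). \tag{5}$$

Fix $m\ge7$, and apply (5) along a balanced binary tree with $k$ leaves. The sum of $\log k_v$ over the interior vertices $v$, where $k_v$ is the number of leaves below $v$, is $O(k)$. Hence
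$$\log b_{km}\ge k\log b_m-C_1k\log m$$
for a universal constant $C_1$.

Every large $N$ can be written as $km+r$ with $7\le r<m+7$, and $b_r\ge1$. One more use of (5) gives
$$\liminf_{N\to\infty}\frac{\log b_N}{N}\ge\frac{\log b_m-C_1\log m}{m}.$$
Taking the upper limit as $m\to\infty$ finishes the proof. $\square$

**Definition 3.4.** A *$j$-site* of a knot graph is a branch, attached to a 3-connected node, which consists of a bond without real edges and two adjacent leaves. These leaves are cycles with $2j$ and $3$ real edges, respectively. We call $j$ the *size* of the site.

In the graph, a $j$-site is a pair of parallel paths of lengths $2j$ and $3$. In the diagram, it is the tangle $\frac1{2j}+\frac13$. Distinct sites are disjoint, and the number of $j$-sites depends only on the knot.

Let $H_j$ be the graph formed by three parallel paths of lengths $1$, $2j$ and $3$. It is a knot graph, because $t(H_j)=8j+3$. Grafting $H_j$, with $e$ the path of length one, adds $2j+8$ edges and creates a $j$-site.

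### 3.3. Proof of Theorem 1.5

We first discard the knots with few twist classes. By flypes, each twist class can be gathered into a single path or a single bunch of adjacent parallel edges. A knot in $\mathcal A_N$ with $t$ twist classes is therefore determined by a connected plane graph with $t$ edges, a choice of path or bunch for each edge, and a composition of $N$ into $t$ parts. There are at most $24^t\binom Nt$ such knots.

Fix $\theta>0$ so small that, for large $N$, at most $(3/2)^N$ knots in $\mathcal A_N$ have fewer than $\theta N$ twist classes. By Proposition 3.3 these knots form an exponentially small proportion.

Let $0<\varepsilon<\theta$. Let $\mathcal P_N\subset\mathcal A_N$ be the set of knots with at least $\theta N$ twist classes and fewer than $\varepsilon N$ $j$-sites. For each $K\in\mathcal P_N$, fix a graph $G_K$ and one edge in each of its twist classes. Put
$$s=\lfloor\varepsilon N\rfloor,\qquad w=2j+8 .$$
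For each set $S$ of $s$ of the chosen edges, let $G_K^S$ be the result of grafting $H_j$ onto every edge of $S$. It represents a knot in $\mathcal A_{N+ws}$. The number of pairs $(K,S)$ is at least $\#\mathcal P_N\cdot(\theta/\varepsilon)^s$.

We now bound the number of pairs that give the same knot $J$, assuming that $N$ is large. The tree of $G^S_K$ is the tree of $G_K$ with $s$ branches attached. It follows that every $j$-site of $G_K^S$ is either one of the $s$ new sites or a site of $G_K$. Thus $J$ has at most $2\varepsilon N$ $j$-sites.

Fix a graph $G_J$ for $J$, and choose an equivalence $G_K^S\to G_J$ for each pair that gives $J$. The new sites are mapped onto a set $\Sigma$ of $j$-sites of $G_J$. There are at most $4^{\varepsilon N}$ possibilities for $\Sigma$.

Suppose that $(K,S)$ and $(K',S')$ give the same $\Sigma$. Then there is an equivalence $G_K^S\to G_{K'}^{S'}$ taking new sites to new sites. It also takes grafted branches to grafted branches. Indeed, a grafted branch is the complement of the branch with the most real edges among those adjacent to the 3-connected node carrying its site.

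By Proposition 3.1 we obtain an equivalence $G_K\to G_{K'}$ taking $S$ to $S'$. Hence $K=K'$. Since $S'$ is determined by its twist classes, Proposition 3.2 leaves at most $4N$ possibilities for $S'$ once $S$ is given.

We have shown that
$$\#\mathcal P_N\cdot(\theta/\varepsilon)^s\le4N\cdot4^{\varepsilon N}\,a_{N+ws}.$$
By Proposition 3.3,
$$\limsup_{N\to\infty}\,(\#\mathcal P_N)^{1/N}\le\beta\Big(\frac{4\varepsilon\beta^{w}}{\theta}\Big)^{\varepsilon}.$$
The right-hand side is less than $\beta$ when $\varepsilon$ is small. Since $a_N^{1/N}\to\beta$, the theorem holds with $c=\varepsilon$. $\square$

## 4. The equidistribution of the Chern–Simons invariant

To *lengthen* a $j$-site is to add two edges to its path of length $2j$, which turns it into a $(j+1)$-site. This adds a full twist to the diagram, so the result is again a knot graph. The shape of the decomposition tree does not change. Throughout this section we write
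$$f=\mathrm{CS}/\pi^2\in\mathbb R/\mathbb Z,\qquad e(y)=\exp(2\pi iy).$$

**Proposition 4.1.** *For large $j$, lengthening any $j$-site of any knot graph changes $f$ by $\kappa j^{-2}+O(j^{-3})$. The sign $\kappa$, the lower bound on $j$ and the implied constant are universal.*

*Proof.* Let $K_j$ be the given knot, and let $U$ be a crossing circle around the two strands of the twist with $2j$ crossings. Adams [1] proved that adding such a circle to a reduced prime alternating diagram of a knot other than a torus knot gives a hyperbolic link. So $K_j\cup U$ is hyperbolic.

Undoing the $j$ full twists gives a link $K_0\cup U$ with the same complement. In the graph this contracts the path of length $2j$, and the path of length $3$ becomes a triangle attached at a cut vertex. Thus $K_0$ has a trefoil summand and is not hyperbolic, so Theorem 1.4 applies. The handedness of the twist is fixed by our convention for $K(G)$, and hence $\kappa$ is the same for all sites. $\square$

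### 4.1. Families of knots

Fix a large integer $n$. For a knot graph $G$, let $A$ be the set of its sites of size $n$ or $n+1$, and let $B$ be the set of its sites of size $2n$ or $2n+1$.

For $\sigma\subset A\sqcup B$, let $G_\sigma$ be the graph in which the sites in $\sigma$ are given the larger of their two possible sizes, and the other sites of $A\sqcup B$ the smaller. We have $G=G_{\sigma_0}$ for a unique $\sigma_0$. Put
$$\Omega=\{\sigma\subset A\sqcup B:\ |\sigma|=|\sigma_0|\}.$$
All graphs $G_\sigma$ with $\sigma\in\Omega$ have the same number of edges. We call $\{K(G_\sigma):\sigma\in\Omega\}$ the *family* of $G$.

Exactly one of the two strands of a site passes through the crossings of the path of length $3$. These strands occur in a cyclic order along the knot. This gives $A\sqcup B$ a cyclic order, defined up to reversal and independent of $\sigma$.

**Proposition 4.2.** *The families partition $\mathcal A_N$. The map $\sigma\mapsto K(G_\sigma)$ identifies the family of $G$ with $\Omega/\Gamma$, where $\Gamma$ is a subgroup of the dihedral group of the cyclically ordered set $A\sqcup B$.*

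*Proof.* No flype of a reduced equivalence $\varphi:G\to G'$ has its center in a site, because the bond of a site has no real edges and its other nodes are leaves. Hence $\varphi$ moves every site rigidly. It preserves the cyclic order of the sites up to reversal, and it gives an equivalence $G_\rho\to G'_{\varphi(\rho)}$ for every $\rho\subset A\sqcup B$. By the flyping theorem, two families with a common knot are therefore equal.

Let $\Gamma$ be the group of those dihedral permutations $g$ which preserve $A$ and $B$ and satisfy $K(G_{g\rho})=K(G_\rho)$ for all $\rho$. If $K(G_\sigma)=K(G_{\sigma'})$, we apply the previous paragraph to a reduced equivalence $G_\sigma\to G_{\sigma'}$. This gives $g\in\Gamma$ with $g\sigma=\sigma'$. The converse holds by the definition of $\Gamma$. $\square$

By Theorem 1.5 there is $c=c(n)>0$ such that almost every knot in $\mathcal A_N$ has at least $cN$ sites of each of the sizes $n$, $n+1$, $2n$ and $2n+1$. We call a family *rich* if it contains such a knot. Writing $k=|A|+|B|\le N$ and $s=|\sigma_0|$, a rich family satisfies
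$$|A|,\ |B|,\ s,\ k-s\ \ge\ 2cN. \tag{6}$$

**Proposition 4.3.** *There is a universal constant $C$ with the following property. Let $h$ be an integer with $0<|h|\le n$. On every rich family in $\mathcal A_N$, the average of $e(hf)$ has absolute value at most $C/n+o(1)$. Here $o(1)$ tends to zero as $N\to\infty$ with $n$ fixed, uniformly in the family.*

We postpone the proof to Section 4.2.

*Proof of Theorem 1.3.* Fix an integer $h\ne0$ and a large $n\ge|h|$. The rich families are disjoint, and they cover a proportion of $\mathcal A_N$ that tends to $1$. Proposition 4.3 gives
$$\limsup_{N\to\infty}\ \Big|\frac1{a_N}\sum_{K\in\mathcal A_N}e\big(hf(K)\big)\Big|\le\frac Cn .$$
The left-hand side does not depend on $n$, so it is zero. Weyl's criterion now proves the theorem. $\square$

### 4.2. Proof of Proposition 4.3

Give $\Omega$ the uniform probability measure, and write $f(\sigma)=f(K(G_\sigma))$. We first show that the average over the family differs by $o(1)$ from
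$$m=\mathbb E\big[e(hf(\sigma))\big].$$

A non-trivial element $g\in\Gamma$ fixes at most two sites. For large $N$ we can therefore choose $r=\lfloor cN/4\rfloor$ disjoint pairs of distinct sites of the form $\{y,gy\}$. Reveal the intersections of a random $\sigma\in\Omega$ with these pairs one after another.

By (6), at every step at least $cN$ unrevealed sites belong to $\sigma$ and at least $cN$ do not. So the next pair has exactly one element in $\sigma$ with conditional probability at least $c^2$. It follows that
$$\mathbb P(g\sigma=\sigma)\le(1-c^2)^r .$$

Since $|\Gamma|\le2N$, the elements with non-trivial stabilizer form an exponentially small proportion of $\Omega$. There are at least $|\Omega|/2N$ orbits, so the orbits of these elements also form an exponentially small proportion of $\Omega/\Gamma$. All other orbits have the same size. This proves the claim, and it remains to bound $m$.

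A *move* $\sigma\to\sigma'$ removes an element of $B$ from $\sigma$ and adds an element of $A$. The numbers of moves starting and ending at $\sigma$ are, respectively,
$$X(\sigma)=|A\setminus\sigma|\,|B\cap\sigma|,\qquad Y(\sigma)=|A\cap\sigma|\,|B\setminus\sigma| .$$

Put $p=s/k$ and $D=p(1-p)|A||B|$. By (6), $D\ge c^4N^2$. The variables $|A\cap\sigma|$ and $|B\cap\sigma|$ are hypergeometric, with means $p|A|$ and $p|B|$ and variances at most $N$. Hence
$$\mathbb E|X-D|+\mathbb E|Y-D|=O(N^{3/2})=o(D). \tag{7}$$

A move lengthens an $n$-site and reverses the lengthening of a $2n$-site. By Proposition 4.1, there is a universal constant $C_2$ such that, for every move, $f(\sigma')-f(\sigma)$ lies within $C_2n^{-3}$ of
$$\delta=\frac{\kappa}{n^2}-\frac{\kappa}{4n^2}=\frac{3\kappa}{4n^2}.$$

We sum $e(hf(\sigma'))$ over all moves in two ways, grouping the moves first by their ends and then by their starting points. This gives
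$$\Big|\mathbb E\big[Y\,e(hf)\big]-e(h\delta)\,\mathbb E\big[X\,e(hf)\big]\Big|\le2\pi|h|\,C_2\,n^{-3}\,\mathbb E[X].$$
Dividing by $D$ and using (7), we obtain
$$|1-e(h\delta)|\,|m|\le2\pi|h|\,C_2\,n^{-3}+o(1).$$

Since $|h\delta|\le\frac12$, we have $|1-e(h\delta)|\ge4|h\delta|=3|h|/n^2$. Therefore
$$|m|\le\frac{2\pi C_2}{3n}+o(1). \qquad\square$$

**Remark 4.4.** Theorem 1.4 does not require the knot to be alternating. We use alternating diagrams to control hyperbolicity, the crossing number and the equivalence of diagrams. Our argument does not determine the distribution of $\mathrm{CS}$ over all hyperbolic knots with $N$ crossings.

**Example 4.5** (An explicit dense family). The density statement of Theorem 1.3 can be seen without counting. Start with a cycle of $2n^2+1$ edges, and graft $H_n$ onto each edge. By (4) the result is a knot graph with $(2n^2+1)(2n+9)$ edges, and it has $2n^2+1$ sites of size $n$.

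Lengthen these sites one at a time. By Proposition 4.1, each step changes $\mathrm{CS}$ by $\kappa\pi^2n^{-2}(1+O(1/n))$. For large $n$ the values travel around the whole circle in one direction. Thus every arc of length $2\pi^2/n^2$ contains the Chern–Simons invariant of a hyperbolic alternating knot with $O(n^3)$ crossings.
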